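\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\renewcommand*{\bar}{\overline}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Gtwo}[1]{{_{2}G_{2}}\biggl[\begin{array}{cc}
\frac14, & \frac34\\[2pt] \frac13, & \frac23\end{array}\Big|\;#1\;\biggr]_p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of McCarthy's trace formula]{A short proof of McCarthy's
$p$-adic formula\\ for the trace of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McCarthy's evaluation of the trace of Frobenius of an
elliptic curve over $\Fp$ in terms of the $p$-adic gamma function, for all
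$p>3$ and all $j$-invariants other than $0$ and $1728$. An expansion in
reciprocals of Gauss sums reduces the point count to one change of variables,
with no exceptional terms. Neither the Hasse--Davenport relation nor any case
analysis of floor functions is needed.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec_Intro}

Let $p>3$ be a prime and let $E$ be an elliptic curve over the field $\Fp$.
Its \emph{trace of Frobenius} is the integer
$$a_p(E):=p+1-\#E(\Fp).$$
Fuselier \cite{F} and Lennon \cite{L} expressed $a_p(E)$ through hypergeometric
functions over $\Fp$ when $p\equiv1\pmod{12}$. McCarthy \cite{McC} removed the
congruence condition by means of the function below. Here $\Gamma_p$ is
Morita's $p$-adic gamma function, $\omega$ is the Teichm\"uller character,
$\bar\omega=\omega^{-1}$, and $\langle x\rangle=x-\lfloor x\rfloor$.

\begin{defi}[{\cite[Definition 1.1]{McC}}]\label{def_G}
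Given $t\in\Fp$ and parameters $a_i,b_i\in\mathbb{Q}\cap\Zp$, put
\begin{multline*}
{_{n}G_{n}}\biggl[\begin{array}{ccc} a_1, & \dotsc, & a_n\\
b_1, & \dotsc, & b_n\end{array}\Big|\;t\;\biggr]_p
:=\frac{-1}{p-1}\sum_{j=0}^{p-2}(-1)^{jn}\,\bar\omega^j(t)\\
\times\prod_{i=1}^n
\frac{\Gamma_p(\langle a_i-u\rangle)\,\Gamma_p(\langle -b_i+u\rangle)}
{\Gamma_p(\langle a_i\rangle)\,\Gamma_p(\langle -b_i\rangle)}
(-p)^{-\lfloor\langle a_i\rangle-u\rfloor-\lfloor\langle -b_i\rangle+u\rfloor},
\end{multline*}
where $u$ stands for $\frac{j}{p-1}$.
\end{defi}

Our purpose is to give a simpler proof of the main theorem of \cite{McC}.
Write $\phi$ for the quadratic character of $\Fp$.

\begin{theorem}[{McCarthy \cite[Theorem 1.2]{McC}}]\label{thm_trace}
If $p>3$ is prime and $E:y^2=x^3+ax+b$ is an elliptic curve over $\Fp$ with
$j(E)\neq0,1728$, then
$$a_p(E)=\phi(b)\cdot p\cdot\Gtwo{-\frac{27b^2}{4a^3}}.$$
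\end{theorem}

The proof in \cite{McC}, following \cite{F,L}, splits the point count into four
sums and expands up to four exponentials at a time in Gauss sums. It then uses
the Hasse--Davenport relation, the Gross--Koblitz formula, the multiplication
formulas of orders $2$, $3$ and $4$ for $\Gamma_p$, the reflection formula for
$\Gamma_p$, and two identities between floor functions, while the trivial
character is carried as a separate term. The later work of Barman and Saikia
\cite{BS} over $\mathbb{F}_q$, and of Barman, Saikia and McCarthy \cite{BSM} on
hyperelliptic curves, follows the same plan. Beukers, Cohen and Mellit
\cite{BCM} count points on a much larger class of varieties by Fourier
inversion, and account for the exceptional terms by a toric compactification.
Their result is in terms of Gauss sums, so a passage to $\Gamma_p$ would still
be needed to reach Theorem \ref{thm_trace}.

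We also work with Gauss sums, but make two changes. First, if $\theta$ is an
additive character, we expand $\theta-1$ in \emph{reciprocals} of Gauss sums
(Lemma \ref{lem_theta}). This expansion is valid at $0$ and treats the trivial
character like any other. One application of it gives the point count. Second,
we absorb the powers of $-p$ into the gamma function. The top row of parameters
is then one duplication and the bottom row is one triplication, and these give
the same expression as the point count, term by term.

The only non-elementary input is the Gross--Koblitz formula over $\Fp$, which
\cite{McC,BS,BSM} all quote. We recall it in Section \ref{sec_Prelim}.
Sections \ref{sec_Properties} and \ref{sec_Proof} contain the whole proof of
Theorem \ref{thm_trace}. In Section \ref{sec_cr} we explain why the other steps
disappear. For readers who prefer not to quote the Gross--Koblitz formula, we
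also give an elementary derivation of it there.

\section{Preliminaries}\label{sec_Prelim}

\subsection{Characters and Gauss Sums}
Multiplicative characters of $\Fp^*$ take values in $\Zp^*$, so they are the
powers of $\omega$. All of them, including the trivial character $\varepsilon$,
are given the value $0$ at $0$, and $\sum_\chi$ runs over all $p-1$ of them.
Fix a nontrivial additive character $\theta:\Fp\to\bar{\mathbb{Q}}_p^{\,*}$ and
let $g(\chi):=\sum_{x\in\Fp}\chi(x)\theta(x)$. We use the textbook facts
\cite[Chapter 1]{BEW}
\begin{equation}\label{for_conj}
g(\varepsilon)=-1,\qquad g(\chi)g(\bar\chi)=\chi(-1)\,p\quad(\chi\neq\varepsilon),
\end{equation}
and
\begin{equation}\label{for_quad}
g(\phi)\,\phi(y)=\sum_{s\in\Fp^*}\phi(s)\,\theta(sy)\qquad(y\in\Fp).
\end{equation}

\subsection{The $p$-adic Gamma Function}
The function $\Gamma_p:\Zp\to\Zp^*$ is continuous, and is determined by
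$\Gamma_p(0)=1$ and
\begin{equation}\label{for_step}
\frac{\Gamma_p(z+1)}{\Gamma_p(z)}=
\begin{cases}-z&\text{if }z\in\Zp^*,\\ -1&\text{if }z\in p\Zp;\end{cases}
\end{equation}
see \cite{Ko}. It is linked to Gauss sums as follows.

\begin{theorem}[Gross, Koblitz \cite{GK}]\label{thm_GK}
There is $\pi\in\bar{\mathbb{Q}}_p$ with $\pi^{p-1}=-p$ such that
$$g(\bar\omega^j)=-\pi^j\,\Gamma_p\bigl(\tfrac{j}{p-1}\bigr)
\qquad(0\le j\le p-2).$$
\end{theorem}

\section{Properties of ${_{n}G_{n}}[\cdots]$}\label{sec_Properties}

Choose a compatible system of roots of $\pi$, that is, a homomorphism
$x\mapsto(-p)^x$ from $\mathbb{Q}$ to $\bar{\mathbb{Q}}_p^{\,*}$ which sends
$\frac1{p-1}$ to $\pi$. For $x\in\mathbb{Q}\cap\Zp$ put
$$\gamma(x):=(-p)^{\langle x\rangle}\,\Gamma_p(\langle x\rangle).$$
Then $\gamma$ has period $1$, $\gamma(0)=1$, and Theorem \ref{thm_GK} reads
\begin{equation}\label{for_GK}
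\gamma\bigl(\tfrac{j}{p-1}\bigr)=-g(\bar\omega^j)\qquad(j\in\mathbb{Z}).
\end{equation}
By the definition of the fractional part, the exponent of $-p$ in
Definition \ref{def_G} equals
$\langle a_i-u\rangle-\langle a_i\rangle+\langle -b_i+u\rangle-\langle -b_i\rangle$.
So the $i$-th factor of the product there is
\begin{equation}\label{for_factor}
\frac{\gamma(a_i-u)\,\gamma(-b_i+u)}{\gamma(a_i)\,\gamma(-b_i)}.
\end{equation}
We need the multiplication formula for $\gamma$, which we prove directly from
(\ref{for_step}).

\begin{lemma}\label{lem_mult}
Let $m\geq1$ be prime to $p$ and let
$P_m(x):=\prod_{h=0}^{m-1}\gamma\bigl(\frac{x+h}{m}\bigr)$. If $x=\frac{r}{p-1}$
with $r\in\mathbb{Z}$, then
$$P_m(x)=\omega(m)^r\,P_m(0)\,\gamma(x).$$
\end{lemma}

\begin{proof}
Both sides have period $1$ in $x$, so assume $0\le r\le p-2$. All arguments of
$\gamma$ then lie in $[0,1)$, and the powers of $-p$ agree because
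$\sum_h\frac{x+h}{m}=x+\sum_h\frac hm$. It remains to show that
$R(x)=\omega(m)^rR(0)$ for the continuous function
$$R(z):=\Gamma_p(z)^{-1}\prod_{h=0}^{m-1}\Gamma_p\bigl(\tfrac{z+h}{m}\bigr)
\qquad(z\in\Zp).$$
By (\ref{for_step}), $R(z)/R(z+1)$ is $m$ if $z$ is a unit and $1$ otherwise.
Hence $R(-N)=m^{N-\lfloor N/p\rfloor}R(0)$ for integers $N\geq0$. For
$N=r(1+p+\dots+p^k)$ the exponent is $rp^k$. As $k\to\infty$ we have $-N\to x$
and $m^{p^k}\to\omega(m)$, which gives the claim.
\end{proof}

\begin{prop}\label{prop_G}
For $p>3$ and $t\in\Fp$,
$$\Gtwo{t}=\frac{-1}{p-1}\sum_\chi
\frac{g(\phi\bar\chi^2)\,g(\chi^3)}{g(\phi)\,g(\chi)}\;
\chi\Bigl(\frac{4t}{27}\Bigr).$$
\end{prop}

\begin{proof}
Let $\chi=\bar\omega^j$ and $u=\frac j{p-1}$. By (\ref{for_factor}),
Lemma \ref{lem_mult} and (\ref{for_GK}), the top and bottom rows contribute to
the $j$-th summand the factors
\begin{align*}
\frac{\gamma(\frac14-u)\,\gamma(\frac34-u)}{\gamma(\frac14)\,\gamma(\frac34)}
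&=\frac{P_2(\frac12-2u)}{P_2(\frac12)}
=\chi(4)\,\frac{g(\phi\bar\chi^2)}{g(\phi)},\\[4pt]
\frac{\gamma(\frac23+u)\,\gamma(\frac13+u)}{\gamma(\frac23)\,\gamma(\frac13)}
&=\frac{P_3(3u)}{P_3(0)\,\gamma(u)}
=\bar\chi(27)\,\frac{g(\chi^3)}{g(\chi)}.
\end{align*}
Multiply these by $\frac{-1}{p-1}\chi(t)$ and sum over $j$.
\end{proof}

\section{Proof of Theorem \ref{thm_trace}}\label{sec_Proof}

The denominator $g(\chi)$ in Proposition \ref{prop_G} suggests the following
expansion.

\begin{lemma}\label{lem_theta}
For every $y\in\Fp$,
$$\theta(y)-1=\frac{p}{p-1}\sum_\chi\frac{\chi(-y)}{g(\chi)}.$$
\end{lemma}

\begin{proof}
Both sides vanish at $y=0$. The sum $\sum_{y\neq0}(\theta(y)-1)\bar\chi(y)$
equals $g(\bar\chi)$ if $\chi\neq\varepsilon$ and $-p$ if $\chi=\varepsilon$.
By (\ref{for_conj}) this is $\chi(-1)\,p/g(\chi)$ for every $\chi$. Now apply
Fourier inversion on $\Fp^*$.
\end{proof}

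\begin{proof}[Proof of Theorem \ref{thm_trace}]
The hypothesis on $j(E)$ says that $ab\neq0$. Since
$a_p(E)=-\sum_{x\in\Fp}\phi(x^3+ax+b)$, formula (\ref{for_quad}) gives
$$-g(\phi)\,a_p(E)=\sum_{s\in\Fp^*}\sum_{x\in\Fp}
\phi(s)\,\theta(sx^3)\,\theta(sax)\,\theta(sb).$$
As $\sum_x\theta(sax)=0$, we may replace $\theta(sx^3)$ by $\theta(sx^3)-1$.
Lemma \ref{lem_theta} then yields
$$-g(\phi)\,a_p(E)=\frac{p}{p-1}\sum_\chi\frac1{g(\chi)}
\sum_{s\in\Fp^*}\sum_{x\in\Fp}\phi(s)\,\chi(-sx^3)\,\theta(sax)\,\theta(sb).$$
The substitution $(v,w)=(sb,sax)$ permutes $\Fp^*\times\Fp$, with
$\phi(s)=\phi(b)\phi(v)$ and $sx^3=\frac{b^2}{a^3}\,v^{-2}w^3$. The inner double
sum therefore factors as
$\phi(b)\,\chi(-b^2/a^3)\,g(\phi\bar\chi^2)\,g(\chi^3)$, and
$$a_p(E)=\phi(b)\cdot p\cdot\frac{-1}{p-1}\sum_\chi
\frac{g(\phi\bar\chi^2)\,g(\chi^3)}{g(\phi)\,g(\chi)}\;
\chi\Bigl(-\frac{b^2}{a^3}\Bigr).$$
Proposition \ref{prop_G} with $t=-\frac{27b^2}{4a^3}$ completes the proof.
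\end{proof}

\begin{remark}
The use of an additive character for this count comes from \cite{F,L,McC}.
Lemma \ref{lem_mult} is a periodic form of the classical multiplication formula
\cite[Theorem 3.1]{GK}, proved by the standard method; its counterpart without
the powers of $-p$ is \cite[Lemma 4.1]{McC}. Beukers \cite[\S1]{B} also writes
the exponent of $-p$ with fractional parts. Otsubo \cite{O} systematically uses
a form of (\ref{for_conj}) with no exception at $\varepsilon$, and
Lemma \ref{lem_theta} is the Fourier transform of that form. Our contribution
is to apply it to $\theta(sx^3)$, where subtracting $1$ costs nothing, and to
match the result directly with Definition \ref{def_G}.
\end{remark}

\section{Concluding Remarks}\label{sec_cr}

\subsection{Comparison with the Earlier Proofs}
Expanding $\theta$ itself puts $g(\bar\chi)$ in the numerator, whereas the
triplication formula produces $g(\chi)$ in the denominator. In \cite{McC} the
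two are reconciled by the reflection formula for $\Gamma_p$. This leaves a
discrepancy at $\chi=\varepsilon$, which cancels against the separately counted
points with $x=0$. With Lemma \ref{lem_theta} neither term arises.

The Hasse--Davenport relation serves in \cite{McC} to replace
$g(\phi\bar\chi^2)$ by a multiple of $g(\bar\chi^4)/g(\bar\chi^2)$, after which
the multiplication formulas of orders $4$ and $2$ are applied. One duplication
at $\frac12-2u$ replaces these three steps. Finally, the periodicity of $\gamma$
lets us compare powers of $-p$ once, in a range where all the floors vanish.

\subsection{An Elementary Derivation of Theorem \ref{thm_GK}}
This subsection is not needed by a reader who accepts the Gross--Koblitz formula.
It shows that Theorem \ref{thm_trace} can be proved without cohomology or
Dwork's theory. The underlying ideas are not ours. Reading Jacobi sums from the
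expansion coefficients of differentials on Fermat curves goes back to Honda and
Katz (see \cite{Ka}), and obtaining Frobenius on these curves from an explicit
divisor relation is due to Coleman \cite{C}. Robert \cite{R} gave a different
elementary proof.

Put $e=p-1$ and let $k,l\geq1$ be integers with $k+l<e$. We first show that
\begin{equation}\label{for_J}
J:=\sum_{v\in\Fp}\omega^k(v)\,\omega^l(1-v)
=p\,\frac{\Gamma_p(1-\frac ke)\,\Gamma_p(1-\frac le)}{\Gamma_p(1-\frac{k+l}e)}.
\end{equation}
Let $\Lambda=\Zp[[X]]$ and $Y=Y(X)=(1-X^e)^{1/e}\in1+X\Lambda$. The series
$$L(X):=\sum_{n\geq0}c_n\frac{X^{k+en}}{k+en},\qquad
c_n:=\binom{n-l/e}{n}\in\Zp,$$
has derivative $X^{k-1}Y^{l-e}$. Consider the monic polynomial of degree $e$
$$F(U):=X^eU^e+(1-X^e)(1-U)^e-1\in\Lambda[U].$$
Modulo $p$ its roots are $X^e$ and $2,3,\dotsc,p-1$, and their differences are
units. By Hensel's lemma they lift to roots $U_0$ and $U_2,U_3,\dotsc,U_{p-1}$
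in $\Lambda$. Put $X_v=XU_v$. As $F(U_v)=0$, the quotient $(1-U_v)Y/Y(X_v)$ is
an $e$-th root of unity, and reduction modulo $(p,X)$ shows that it is
$\omega(1-v)$. Differentiating $F(U_v)=0$ with respect to $X$ gives
$$\frac{dX_v}{dX}=\frac{e\,(1-U_v)^{e-1}(X^e-U_v)}{F'(U_v)},$$
where $F'=\partial F/\partial U$. Hence
$$\omega^l(1-v)\,\frac{d}{dX}L(X_v)
=eX^{k-1}Y^{l-e}\cdot\frac{U_v^{k-1}(1-U_v)^{l-1}(X^e-U_v)}{F'(U_v)}.$$
The last numerator has degree $k+l-1\le e-2$ in $U_v$, so the sum over all the
roots vanishes by Lagrange interpolation. Each $L(X_v)$ has constant term $0$,
and we obtain the following instance of Abel's theorem:
\begin{equation}\label{for_Abel}
\sum_{v\neq1}\omega^l(1-v)\,L(X_v)=0.
\end{equation}

If $A,B\in X\Lambda$ are congruent modulo $p$, then $A^n-B^n\in pn\Lambda$ for
all $n\geq1$, so $L(A)-L(B)\in p\Lambda$. Now $X_0\equiv X^p$ and
$X_v\equiv\omega(v)X$ for $v\neq0$, while $L(\omega(v)X)=\omega^k(v)L(X)$. Thus
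(\ref{for_Abel}) gives $J\,L(X)+L(X^p)\in p\Lambda$. Put $n_r=k(p^r-1)/e$ for
$r\geq0$. The coefficient of $X^{kp^{r+1}}$ shows that
\begin{equation}\label{for_cong}
J\,c_{n_{r+1}}+p\,c_{n_r}\equiv0\pmod{p^{r+2}}.
\end{equation}
By (\ref{for_step}), $(i+pn)!=(-1)^{1+i+pn}p^n\,n!\;\Gamma_p(1+i+pn)$ for
$0\le i<p$ and $n\geq0$. Therefore
$$\binom{k+l+p(n+y)}{k+pn}=-\binom{n+y}{n}
\frac{\Gamma_p(1+k+l+p(n+y))}{\Gamma_p(1+k+pn)\,\Gamma_p(1+l+py)}$$
for integers $y\geq0$, and by continuity for all $y\in\Zp$. Take $n=n_r$ and
$y=-l/e$, so that $k+pn=n_{r+1}$ and $l+py=y$. Then
$$c_{n_{r+1}}=-c_{n_r}\,
\frac{\Gamma_p(1+n_{r+1}-\frac le)}{\Gamma_p(1+n_{r+1})\,\Gamma_p(1-\frac le)}.$$
Since $c_{n_0}=1$, every $c_{n_r}$ is a unit. Dividing (\ref{for_cong}) by
$c_{n_{r+1}}$ and letting $r\to\infty$, so that $n_r\to-k/e$, proves
(\ref{for_J}).

For $1\le k<e$ put $h_k=g(\omega^k)/\bigl(p\,\Gamma_p(1-\frac ke)\bigr)$. Since
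$J=g(\omega^k)g(\omega^l)/g(\omega^{k+l})$ \cite[Chapter 2]{BEW}, formula
(\ref{for_J}) says that $h_kh_l=h_{k+l}$. So $h_k=\pi^{-k}$ with $\pi:=1/h_1$.
The function $\Gamma_p(z)\Gamma_p(1-z)$ equals $-1$ at $z=0$ and obeys the
recursion for $R$ in the proof of Lemma \ref{lem_mult}, with $m=-1$. The limit
taken there gives $\Gamma_p(\frac12)^2=-\phi(-1)$. With (\ref{for_conj}) we get
$\pi^{-e}=h_{e/2}^2=-1/p$. Hence $\pi^{p-1}=-p$ and
$g(\omega^k)=-\pi^{e-k}\,\Gamma_p(\frac{e-k}{e})$. This is Theorem \ref{thm_GK}
for $j=e-k$, and the case $j=0$ is $g(\varepsilon)=-1$. \qed

\end{document}
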